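\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the Karuhanga--Shargorodsky estimate for
two-dimensional Schr\"odinger operators with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karuhanga and Shargorodsky bounded the number of negative eigenvalues of $-\Delta - V\mu$ in
the plane, where $\mu$ is an Ahlfors regular measure of any dimension $\alpha\in(0,2]$, by
weighted integrals and local $L\log L$ norms of $V$. We give an elementary proof of their
theorem in full. It uses no covering lemma, no endpoint trace theorem, no extension operator
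and no theory of Orlicz spaces. The main step is to cut a kernel of size $|x-y|^{-1}$ at a
distance determined by $V(x)$.
\end{abstract}
\noindent
{\bf Keywords}: Negative eigenvalues; Ahlfors regular measures; Hilbert--Schmidt operators.

\section{Introduction}

Let $V\ge 0$ be a locally integrable function on $\R^d$. When $d\ge 3$, the
Cwikel--Lieb--Rozenblum inequality says that $-\Delta-V$ has at most
$C_d\int V^{d/2}\,dx$ negative eigenvalues. This is false in the plane. A substitute was found
by Solomyak \cite{Sol} and refined by Shargorodsky \cite{Sh}. It has two terms, one made of
integrals of $V$ with a logarithmic weight and the other of $L\log L$ norms of $V$ over annuli.

Karuhanga and Shargorodsky \cite[Theorem 3.1]{KS} extended this estimate to the operator
\begin{equation}\label{op}
H_{V\mu}=-\Delta-V\mu ,\qquad V\ge 0,
\end{equation}
on $L^2(\R^2)$, where $\mu$ is an Ahlfors regular measure of dimension $\alpha\in(0,2]$.
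Following Solomyak, they cover each annulus by squares on which the Orlicz norm of $V$ takes a
prescribed value, thin out the cover by the Besicovitch lemma, and apply Maz'ya's endpoint trace
theorem \cite{Maz} on each square. This also requires an extension operator, and a choice of
directions for which the norm depends continuously on the size of a square. The radial part of
their estimate comes from the separate paper \cite{KS1}. Rozenblum and Shargorodsky \cite{RS}
carried the method over to compactly supported measures in higher dimensions.

We prove the same theorem, with the same explicit constants, without any of these tools.
The argument differs from that of \cite{KS} in three ways.\\
1) In logarithmic polar coordinates each annulus is one fixed rectangle. Since a rectangle is
convex, a function on it is its mean plus an explicit integral of its gradient, and nothing has
to be extended.\\
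2) We divide the rectangle into \emph{congruent} cells. Only their number depends on $V$, and
it does not matter whether $\mu$ charges their sides.\\
3) On each cell we cut the kernel of that integral where $|x-y|$ equals a negative power of
$1+V(x)/t$, with $t$ the mean of $V$ over the annulus. The near part has small norm by the
Cauchy--Schwarz inequality. The square of the Hilbert--Schmidt norm of the far part is at most
a multiple of $\int V\ln(1+V/t)\,d\mu$.\\
We also include a short proof of the radial estimate.

Several ideas are borrowed. Splitting an operator into a bounded part and a Hilbert--Schmidt
part according to the size of the potential is Cwikel's method \cite{Cw} (see also \cite{HKRV}).
Cutting a Riesz kernel at a variable radius goes back to Hedberg \cite{Hed}, and a conformal
passage to a strip was used for the planar problem by Grigor'yan and Nadirashvili \cite{GN}.
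The work closest in spirit to ours is that of Liu and Zhang \cite{LZ}. They obtain the
$L\log L$ estimate on classical and quantum tori, without coverings, from a decomposition into
finite rank, bounded and Hilbert--Schmidt terms. Their argument rests on an orthonormal basis
of unitaries, which in the classical case is the Fourier basis for Haar measure. We decompose
in physical space, and this is what allows $\mu$ to be singular.

Section \ref{aux} contains three elementary lemmas, and Section \ref{main} states the theorem.
Section \ref{BLS} separates the radial and non-radial parts of the problem, which are then
estimated in Section \ref{proof}. Section \ref{rem} comments on the proof.

\section{Auxiliary material}\label{aux}

We write $B(x,r)$ for the open disc with centre $x$ and radius $r$, $|E|$ for the Lebesgue
measure of $E$, and $u_E=|E|^{-1}\int_E u\,dx$. A rectangle may include any Borel part of its
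boundary.

\begin{definition}
A positive Radon measure $\mu$ on $\R^2$ with $\diam(\supp\mu)>0$ is called Ahlfors regular of
dimension $\alpha\in(0,2]$ if, for some $c_0,c_1>0$,
\begin{equation}\label{Ahl}
c_0r^\alpha\le\mu(B(x,r))\le c_1r^\alpha
\quad\mbox{whenever } x\in\supp\mu,\ \ 0<r\le\diam(\supp\mu).
\end{equation}
\end{definition}

\begin{lemma}\label{diam}
If $\mu$ satisfies \eqref{Ahl}, then $\mu(E)\le 4c_1(\diam E)^\alpha$ for every bounded Borel
set $E$.
\end{lemma}
\begin{proof}
We may assume that $E\subseteq\supp\mu$ and, as \eqref{Ahl} rules out atoms, that
$\delta=\diam E>0$. Put $E$ in a square of side $\delta$. The part of $E$ in any quarter of
this square lies in $B(x,\delta)$ for each of its points $x$, so its measure is at most
$c_1\delta^\alpha$.
\end{proof}

The $N$-function complementary to $\mathcal{B}(s)=(1+s)\ln(1+s)-s$ is
$\mathcal{A}(s)=e^s-1-s$. For $\mu(\Omega)<\infty$, Solomyak's averaged norm \cite{Sol} is
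$$
\|V\|^{\rm (av)}_{\mathcal{B},\Omega,\mu}=
\sup\left\{\left|\int_\Omega Vg\,d\mu\right| :\
\int_\Omega\mathcal{A}(|g|)\,d\mu\le\mu(\Omega)\right\}.
$$
All we need to know about it comes from two test functions.

\begin{lemma}\label{orl}
Let $V\ge0$, and suppose that $t=\mu(\Omega)^{-1}\int_\Omega V\,d\mu$ is positive and finite.
Then
$$
\int_\Omega V\,d\mu\le\|V\|^{\rm (av)}_{\mathcal{B},\Omega,\mu}
\qquad\mbox{and}\qquad
\int_\Omega V\ln\left(1+\frac Vt\right)d\mu\le\|V\|^{\rm (av)}_{\mathcal{B},\Omega,\mu}.
$$
\end{lemma}
\begin{proof}
Take $g=1$, for which $\mathcal{A}(g)=e-2<1$, and $g=\ln(1+V/t)$, for which
$\mathcal{A}(g)\le V/t$.
\end{proof}

The next formula is classical (cf.\ \cite[Lemma 7.16]{GT}).

\begin{lemma}\label{kernel}
Let $P$ be a rectangle of diameter $\ell$. There is a Borel kernel $K:P\times P\to\R^2$ with
$|K(x,y)|\le\frac{\ell^2}{2|P|}\,|x-y|^{-1}$ such that
$$
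u(x)-u_P=\int_PK(x,y)\cdot\nabla u(y)\,dy ,\qquad \forall x\in P,\ \ \forall u\in C^1(\R^2).
$$
\end{lemma}
\begin{proof}
For a unit vector $\omega$, let $b=b(x,\omega)\le\ell$ be the largest $s\ge0$ with
$x+s\omega\in\overline{P}$. In polar coordinates centred at $x$,
\begin{align*}
|P|\,(u(x)-u_P)
&=-\int_{\mathbb{S}^1}\int_0^b\left(\int_0^r\omega\cdot\nabla u(x+s\omega)\,ds\right)
r\,dr\,d\omega\\
&=-\int_{\mathbb{S}^1}\int_0^b\frac{b^2-s^2}{2s}\;\omega\cdot\nabla u(x+s\omega)\,
s\,ds\,d\omega .
\end{align*}
So one can take $K(x,x+s\omega)=-\frac{b^2-s^2}{2|P|s}\,\omega$.
\end{proof}

\section{The main result}\label{main}

Let $\mu$ satisfy \eqref{Ahl}, and let $V:\R^2\to[0,\infty)$ be a Borel function in
$L^1_{\rm loc}(\R^2,\mu)$. The operator \eqref{op} is understood through the form
$$
\mathcal{E}_{V\mu}[w]=\int_{\R^2}|\nabla w|^2\,dx-\int_{\R^2}V|w|^2\,d\mu ,\qquad
w\in W^1_2(\R^2)\cap L^2(\R^2,Vd\mu).
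$$
As usual, $w$ is identified with its values at Lebesgue points. The other points form a set of
zero capacity, and hence of zero Hausdorff measure in every positive dimension
\cite[Sections 6.2 and 5.1]{AH}. By Lemma \ref{diam} this set is $\mu$-null. The number of
negative eigenvalues is the Morse index $N_-(\mathcal{E}_{V\mu})$, that is, the supremum of the
dimensions of the subspaces on which $\mathcal{E}_{V\mu}$ is negative definite.

As in \cite{KS}, we place the origin in $\supp\mu$. Let $I_0=[-1,1]$, let $I_n=[2^{n-1},2^n]$
and $I_{-n}=-I_n$ for $n\ge1$, and put
$$
G_n=\int_{\ln|x|\in I_n}\max\{1,|\ln|x||\}\,V(x)\,d\mu(x),\qquad n\in\Z .
$$
Let $q=(2c_1/c_0)^{1/\alpha}$ and $R_n=\eta q^n$. Here $\eta=1$ if $\supp\mu$ is unbounded.
Otherwise $\eta\in(1,q]$ is chosen so that $\diam(\supp\mu)$ is one of the numbers $R_n$. Put
$$
Q_n=\{x\in\R^2:\ R_{n-1}\le|x|\le R_n\},\qquad
\mathcal{D}_n=\|V\|^{\rm (av)}_{\mathcal{B},Q_n,\mu},\qquad n\in\Z .
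$$

\begin{theorem}[{\cite[Theorem 3.1]{KS}}]\label{thm}
There are constants $A,c>0$, depending only on $\alpha$ and $c_1/c_0$, such that
\begin{equation}\label{est}
N_-(\mathcal{E}_{V\mu})\le 1+4\sum_{G_n>1/4}\sqrt{G_n}
+A\sum_{\mathcal{D}_n>c}\mathcal{D}_n .
\end{equation}
\end{theorem}

In the proof we assume that all $G_n$ and $\mathcal{D}_n$ are finite, since otherwise
\eqref{est} is trivial.

\section{The Birman--Laptev--Solomyak reduction}\label{BLS}

We say that an inequality holds on a linear space \emph{under at most $N$ conditions} if it
holds on the common kernel of at most $N$ linear functionals. The number $N$ need not be an
integer, and if $N<1$ the inequality holds on the whole space. It is enough to count conditions
on smooth functions.

\begin{lemma}\label{smooth}
If $\mathcal{E}_{V\mu}[w]\ge0$ on $C_0^\infty(\R^2)$ under at most $N<\infty$ conditions, then
$N_-(\mathcal{E}_{V\mu})\le N$.
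\end{lemma}
\begin{proof}
Fix $\varphi\in C_0^\infty(\R^2)$ with $\varphi(0)=\int\varphi\,dx=1$, and let
$F_jw=\varphi(\cdot/j)\,\big(w*j^2\varphi(j\,\cdot)\big)$. Then $F_jw\in C_0^\infty(\R^2)$, and
$F_jw\to w$ in $W^1_2$ and at every Lebesgue point, hence $\mu$-a.e.

Let $\mathcal{L}$ be a subspace of the form domain with $N<\dim\mathcal{L}<\infty$. For each
$j$ there is a unit vector $w_j\in\mathcal{L}$ such that $F_jw_j$ satisfies the conditions.
Along a subsequence, $w_j$ tends to a unit vector $w\in\mathcal{L}$. Expanding in a basis of
$\mathcal{L}$, we see that $F_jw_j\to w$ in $W^1_2$ and $\mu$-a.e. Fatou's lemma gives
$\mathcal{E}_{V\mu}[w]\ge\limsup\mathcal{E}_{V\mu}[F_jw_j]\ge0$, so the form is not negative
definite on $\mathcal{L}$.
\end{proof}

Following \cite{BL,Sol}, write $w\in C_0^\infty(\R^2)$ as $w_{\mathcal R}+w_{\mathcal N}$,
where $w_{\mathcal R}(x)$ is the mean of $w$ over the circle of radius $|x|$ about the origin.
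Define a function $v$ and a measure $\nu$ on $\R$ by
$$
v(\ln|x|)=w_{\mathcal R}(x),\qquad \nu(E)=\int_{\ln|x|\in E}V\,d\mu ,
$$
so that $G_n=\int_{I_n}\max\{1,|s|\}\,d\nu(s)$. Since $w_{\mathcal R}$ is radial and
$\partial_rw_{\mathcal N}$ has mean zero on each circle,
$$
\int_{\R^2}|\nabla w|^2\,dx=2\pi\int_\R|v'|^2\,ds+\int_{\R^2}|\nabla w_{\mathcal N}|^2\,dx .
$$
Let $\Z_\mu=\{n\in\Z:\ R_n\le\diam(\supp\mu)\}$. The annuli $Q_n$, $n\in\Z_\mu$, have disjoint
interiors and cover $\supp\mu\setminus\{0\}$, and $\mu(\{0\})=0$. So the inequality
$|w|^2\le2|w_{\mathcal R}|^2+2|w_{\mathcal N}|^2$ yields
\begin{equation}\label{split}
\begin{split}
\mathcal{E}_{V\mu}[w]\ \ge\ &2\left(\pi\int_\R|v'|^2\,ds-\int_\R|v|^2\,d\nu\right)\\
&+\sum_{n\in\Z_\mu}\left(\int_{Q_n}|\nabla w_{\mathcal N}|^2\,dx
-2\int_{Q_n}V|w_{\mathcal N}|^2\,d\mu\right).
\end{split}
\end{equation}
It remains to count the conditions that make each bracket non-negative.

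\section{Proof of Theorem \ref{thm}}\label{proof}

We begin with the radial term. As in \cite{Sol2,KS1}, the intervals with small $G_n$ are
handled by a Hardy inequality and the others are subdivided. The first step is the usual
Cauchy--Schwarz argument for weighted Hardy inequalities (cf.\ \cite{Mu}).

\begin{lemma}\label{radial}
The inequality $\int_\R|v|^2\,d\nu\le3\int_\R|v'|^2\,ds$ holds on $C^1(\R)$ under at most
$1+4\sum_{G_n>1/4}\sqrt{G_n}$ conditions.
\end{lemma}
\begin{proof}
Impose $v(0)=0$, and let $\nu_0$ be the sum of the restrictions of $\nu$ to the intervals $I_n$
with $G_n\le1/4$. Take $s>0$ that is not a power of $2$. The first non-empty set
$I_n\cap[s,\infty)$ has left endpoint $s$, and the following ones have left endpoints at least
$s,2s,4s,\dots$ Since $\sqrt\tau\le a^{-1/2}\max\{1,\tau\}$ for $\tau\ge a>0$,
$$
\int_{[s,\infty)}\sqrt\tau\,d\nu_0(\tau)\le\frac1{4\sqrt s}\Big(1+\sum_{j\ge0}2^{-j/2}\Big)
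=\frac{3+\sqrt2}{4\sqrt s}<\frac{5}{4\sqrt s}\,.
$$
By the Cauchy--Schwarz inequality, $|v(\tau)|^2\le2\sqrt\tau\int_0^\tau\sqrt s\,|v'(s)|^2\,ds$
for $\tau>0$. Integrating with respect to $\nu_0$, changing the order of integration, and
doing the same on the negative half-line, we get
\begin{equation}\label{small}
\int_\R|v|^2\,d\nu_0\le\frac52\int_\R|v'|^2\,ds .
\end{equation}

Now let $I=I_n$ with $G_n>1/4$, and let $k=\lceil\sqrt{G_n}\,\rceil$. Note that
$|I|\,\nu(I)\le2G_n\le2k^2$. The measure $\lambda(E)=|E|/|I|+\nu(E)/\nu(I)$ on $I$ has mass $2$.
For $j=0,\dots,k$, let $a_j$ be the least $a\in I$ with $\lambda(I\cap(-\infty,a])\ge2j/k$.
Then $a_0$ and $a_k$ are the endpoints of $I$, and each open interval $J=(a_{j-1},a_j)$ has
$\lambda(J)\le2/k$. The arithmetic--geometric mean inequality gives
$|J|\,\nu(J)\le|I|\,\nu(I)/k^2\le2$.

Impose $v(a_0)=\dots=v(a_k)=0$. Then $2\sup_J|v|\le\int_J|v'|\,ds$, and so
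$$
\int_J|v|^2\,d\nu\le\frac{|J|\,\nu(J)}4\int_J|v'|^2\,ds\le\frac12\int_J|v'|^2\,ds .
$$
The points $a_j$ contribute nothing to $\int|v|^2\,d\nu$, even if they are atoms. Summing over
all $J$ and $n$ and adding \eqref{small} proves the inequality. The number of conditions
imposed on $I_n$ is at most $k+1$. This equals $2<4\sqrt{G_n}$ if $G_n\le1$, and is less than
$\sqrt{G_n}+2<3\sqrt{G_n}$ if $G_n>1$.
\end{proof}

The next lemma is the main step. It replaces both the trace theorem and the adapted covering.

\begin{lemma}\label{cell}
Let $P$ be a rectangle of diameter $\ell$, and put $\gamma=\pi\ell^4/(\alpha|P|^2)$. Let
$\sigma$ be a Borel measure on $P$ such that $\sigma(P\cap B(y,r))\le Mr^\alpha$ for all
$y\in P$ and $r>0$, and let $W:P\to[0,\infty)$ be a Borel function. If $t>0$ and
$18\gamma Mt\,\ell^\alpha\le1$, then
$$
2\int_PW|u-u_P|^2\,d\sigma\le\int_P|\nabla u|^2\,dx
$$
holds on $C^1(\R^2)$ under at most $9\gamma\int_PW\ln(1+W/t)\,d\sigma$ conditions, provided
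this number is finite.
\end{lemma}
\begin{proof}
Put $\beta=\alpha/2$ and $\kappa=\ell^2/(2|P|)$, so that $\gamma=2\pi\kappa^2/\beta$. Let
$$
\rho(x)=\ell\left(1+\frac{W(x)}t\right)^{-1/\beta}.
$$
Split the kernel $K$ of Lemma \ref{kernel} into the parts where $|x-y|<\rho(x)$ and where
$|x-y|\ge\rho(x)$. Call the corresponding integral operators $S$ and $T$, and let them act from
$L^2(P;\mathbb{C}^2)$ to $L^2(P,Wd\sigma)$. Then $u-u_P=(S+T)\nabla u$.

Since $|K(x,y)|\le\kappa|x-y|^{-1}$, the Hilbert--Schmidt norm of $T$ satisfies
$$
\|T\|_{\rm HS}^2\le\kappa^2\int_PW(x)\int_{\rho(x)\le|x-y|\le\ell}\frac{dy}{|x-y|^2}\,d\sigma(x)
=\gamma\int_PW\ln\left(1+\frac Wt\right)d\sigma .
$$
For $S$, the Cauchy--Schwarz inequality gives
\begin{align*}
|Sf(x)|^2&\le\kappa^2\int_{|x-y|<\rho(x)}\frac{dy}{|x-y|^{2-\beta}}
\int_P\frac{|f(y)|^2}{|x-y|^\beta}\,dy\\
&=\gamma\,\rho(x)^\beta\int_P\frac{|f(y)|^2}{|x-y|^\beta}\,dy .
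\end{align*}
By the choice of $\rho$ we have $W\rho^\beta\le t\ell^\beta$. Also, for $y\in P$,
\begin{align*}
\int_P\frac{d\sigma(x)}{|x-y|^\beta}
&=\beta\int_0^\infty\sigma(P\cap B(y,r))\,\frac{dr}{r^{\beta+1}}\\
&\le M\beta\int_0^\infty\min\{r,\ell\}^{2\beta}\,\frac{dr}{r^{\beta+1}}=2M\ell^\beta .
\end{align*}
Multiplying the bound for $|Sf|^2$ by $W$ and integrating, we obtain
$\|S\|^2\le2\gamma Mt\,\ell^\alpha\le1/9$.

At most $9\|T\|^2_{\rm HS}$ singular values of $T$ exceed $1/3$. If $\nabla u$ is orthogonal to
the corresponding eigenvectors of $T^*T$, then
$$
\int_PW|u-u_P|^2\,d\sigma\le\left(\frac13+\frac13\right)^2\int_P|\nabla u|^2\,dx
\le\frac12\int_P|\nabla u|^2\,dx . \qedhere
$$
\end{proof}

\begin{lemma}\label{annulus}
There is a constant $A>0$, depending only on $\alpha$ and $c_1/c_0$, such that for each
$n\in\Z_\mu$ the inequality
$$
2\int_{Q_n}V|w_{\mathcal N}|^2\,d\mu\le\int_{Q_n}|\nabla w_{\mathcal N}|^2\,dx
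$$
holds on $C_0^\infty(\R^2)$ under at most $A\mathcal{D}_n$ conditions.
\end{lemma}
\begin{proof}
Write $R=R_n$. We may assume that $\int_{Q_n}V\,d\mu>0$. By \eqref{Ahl},
$$
\mu(Q_n)\ge c_0R^\alpha-c_1(R/q)^\alpha=c_0R^\alpha/2 .
$$
Let $t=\mu(Q_n)^{-1}\int_{Q_n}V\,d\mu$. Lemma \ref{orl} gives
\begin{equation}\label{t}
tR^\alpha\le\frac{2\mathcal{D}_n}{c_0}\,,\qquad
\int_{Q_n}V\ln\left(1+\frac Vt\right)d\mu\le\mathcal{D}_n .
\end{equation}

The conformal map $\xi(s,\theta)=Re^s(\cos\theta,\sin\theta)$ takes the rectangle
$\Pi=[-\ln q,0]\times[-\pi,\pi)$ bijectively onto $Q_n$. Put $u=w_{\mathcal N}\circ\xi$,
$W=V\circ\xi$, and $\sigma(E)=\mu(\xi(E))$ for Borel sets $E\subseteq\Pi$. Then
$u\in C^1(\R^2)$ and $u_\Pi=0$, and the required inequality becomes
\begin{equation}\label{goal}
2\int_\Pi W|u|^2\,d\sigma\le\int_\Pi|\nabla u|^2\,dx .
\end{equation}
On the convex set $\Pi$ the map $\xi$ stretches lengths by a factor between $R/q$ and $R$, so
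\begin{equation}\label{dist}
\diam\xi(E)\le R\diam E,\qquad |\xi(E)|\ge(R/q)^2|E| .
\end{equation}
By Lemma \ref{diam}, $\sigma(\Pi\cap B(y,r))\le Mr^\alpha$ with $M=16c_1R^\alpha$, and
\eqref{t} gives $Mt\le32(c_1/c_0)\mathcal{D}_n$.

Let $d=\diam\Pi$, $\gamma=\pi d^4/(\alpha|\Pi|^2)$ and $C_1=576\,\gamma d^\alpha c_1/c_0$. Let
$k$ be the least positive integer with $k^\alpha\ge C_1\mathcal{D}_n$. Partition $\Pi$ into
$k^2$ rectangles $P$ similar to it, assigning each common boundary point to just one of them.
These cells have diameter $\ell=d/k$ and the same $\gamma$ as $\Pi$, and
$18\gamma Mt\,\ell^\alpha\le C_1\mathcal{D}_n/k^\alpha\le1$. So Lemma \ref{cell} applies to each
of them. By \eqref{t}, under at most $9\gamma\mathcal{D}_n$ conditions in all,
$$
2\sum_P\int_PW|u-u_P|^2\,d\sigma\le\int_\Pi|\nabla u|^2\,dx .
$$
This is \eqref{goal} once $u_P=0$ for every cell with $\sigma(P)>0$. If $k=1$, that is
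automatic, because $u_\Pi=0$.

Suppose that $k\ge2$, so that $k^\alpha\le4(k-1)^\alpha<4C_1\mathcal{D}_n$. Let $m$ be the
number of cells with $\sigma(P)>0$, and choose $x_P\in\xi(P)\cap\supp\mu$ for each of them. The
discs $B(x_P,R/k)$ lie in $B(0,2R)$, and each has $\mu$-measure at least $c_0(R/k)^\alpha$.
If a point $x$ belongs to $j$ of these discs, then by \eqref{dist} the disc $B(x,(1+d)R/k)$
contains $j$ disjoint sets $\xi(P)$, each of area at least $(R/q)^2|\Pi|/k^2$. Hence
$j\le C_2:=\pi(1+d)^2q^2/|\Pi|$. Using Lemma \ref{diam} again, we get
$$
m\,c_0(R/k)^\alpha\le C_2\,\mu(B(0,2R))\le64\,C_2c_1R^\alpha .
$$
Thus $m\le256\,C_1C_2(c_1/c_0)\mathcal{D}_n$. We impose the $m$ conditions $u_P=0$, and the
lemma follows with $A=9\gamma+256\,C_1C_2c_1/c_0$.
\end{proof}

We can now finish the proof of Theorem \ref{thm}. Take $A$ from Lemma \ref{annulus} and put
$c=1/(2A)$. If $\mathcal{D}_n\le c$, then $A\mathcal{D}_n<1$, and that lemma imposes no
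condition on $Q_n$. So Lemmas \ref{radial} and \ref{annulus} together impose at most
$$
1+4\sum_{G_n>1/4}\sqrt{G_n}+A\sum_{\mathcal{D}_n>c}\mathcal{D}_n
$$
linear conditions on $w\in C_0^\infty(\R^2)$. Since $3<\pi$, they make every bracket in
\eqref{split} non-negative. Lemma \ref{smooth} now gives \eqref{est}. \qed

\section{Concluding remarks}\label{rem}

The radius $\rho$ in Lemma \ref{cell} is smaller than scaling would suggest. Scaling leads to
$\beta=\alpha$, for which $\int_P|x-y|^{-\beta}\,d\sigma(x)$ can diverge. Taking $\beta<\alpha$
makes this integral converge, and it costs only a constant factor, because the far part depends
on $\rho$ only through $\ln(\ell/\rho)$. This is why no endpoint inequality is needed.

The lower bound in \eqref{Ahl} was used twice, both times in Lemma \ref{annulus}: to bound
$\mu(Q_n)$ from below, and to count the cells charged by $\sigma$. Lemma \ref{cell} needs only
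the upper bound. The Orlicz norm entered only through \eqref{t}.

\end{document}
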